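\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rid}{/\!\!/}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}[1]{{\C\mathbb P}^{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cone}{\mathcal C}
\newcommand{\ocone}{\mathcal C^\circ}
\newcommand{\GC}{G^{\C}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{te}{Theorem}[section]
\newtheorem*{teA}{Theorem A}
\newtheorem*{teB}{Theorem B}
\newtheorem*{teC}{Theorem C}
\newtheorem{pr}[te]{Proposition}
\newtheorem{lm}[te]{Lemma}
\newtheorem{co}[te]{Corollary}

\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\begin{document}

\title[Reduction of Vaisman manifolds]{Reduction of Vaisman manifolds\\
in metric and complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

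\begin{abstract}
Gini, Ornea, Parton and Piccinni proved that the locally conformal K\"ahler
reduction of a compact Vaisman manifold is Vaisman. We show that this holds for
every Vaisman manifold with non-exact Lee form, complete or not, on every
stratum of a singular reduction and, for compact groups, at every regular value
of the momentum map. We then drop the assumption on the metric. If a compact
complex manifold admits a Vaisman metric, its reduction with respect to an
arbitrary locally conformal K\"ahler metric is a normal complex space which is
independent of the metric and embeds in a diagonal Hopf manifold. This follows
from a Kempf--Ness theorem for submanifolds of linear Hopf manifolds. Finally
we determine which free reductions of these submanifolds admit a Vaisman metric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Symplectic reduction was carried over to locally conformal K\"ahler (LCK)
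manifolds in \cite{GOP}. If a twisted Hamiltonian group $G$ acts freely and
properly on the zero level of its momentum map $\mu$, then
$M\rid G=\mu^{-1}(0)/G$ is again LCK. The main theorem of Gini, Ornea, Parton
and Piccinni \cite{GOPP} says that the reduction of a compact Vaisman manifold
is Vaisman.

Their proof presents $M$ as a quotient of the cone over a compact Sasakian
manifold. Such a presentation exists only in LCK rank one, as was recognized
later \cite{OVrank}, but on any compact manifold the Vaisman metric is a
Gauduchon metric and is therefore $G$-invariant. The momentum map of an
isometric action is studied in \cite{Pil,BGP}. Stanciu \cite{Sta} defined a
locally conformal symplectic reduction at any regular value, and showed that
under additional hypotheses it preserves the Vaisman condition. For a recent
account see \cite[Chapter 35]{OVbook}.

The theorem of \cite{GOPP} assumes that the manifold is compact, that the
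quotient is a free one at the zero level, and that the metric is Vaisman. We
deal with all three assumptions, beginning with the first two.

\begin{teA}
Let $M$ be a Vaisman manifold with non-exact Lee form, not necessarily compact
or complete, and let $G$ be a twisted Hamiltonian group.
\begin{enumerate}
\item If $G$ acts properly on $\mu^{-1}(0)$, every orbit type stratum of
$M\rid G$ is a Vaisman manifold. In particular the LCK reduction is Vaisman
whenever it is defined.
\item Let $\xi$ be a regular value of $\mu$ whose coadjoint orbit is K\"ahler,
as it always is for compact $G$. Then Stanciu's reduction at $\xi$ is Vaisman
whenever it is defined.
\end{enumerate}
\end{teA}

The Lee form of a compact Vaisman manifold is never exact, and without this
condition the statement is false (Example~\ref{exact}).

The third assumption is harder to remove. A compact complex manifold which
admits a Vaisman metric carries many other LCK metrics. They need not be
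invariant under the Lee flow, they may become K\"ahler on a different covering
\cite{Tsu}, and they need not have a potential \cite{Got}. Our main result is
that they all have the same reduction as a complex space. No regularity or
freeness is assumed.

\begin{teB}
Let $M$ be a compact complex manifold which admits a Vaisman metric or, more
generally, embeds in a linear Hopf manifold. Let $G$ be a compact group which
is twisted Hamiltonian for an arbitrary LCK metric $g$ on $M$.
\begin{enumerate}
\item $M\rid G$ is a normal compact complex space, connected or empty, which
does not depend on $g$ and embeds in a linear Hopf manifold.
\item If $M$ admits a Vaisman metric, $M\rid G$ embeds in a diagonal Hopf
manifold. In particular it admits a Vaisman metric whenever it is smooth.
\end{enumerate}
\end{teB}

Part (1) covers all compact manifolds of dimension at least three which admit
an LCK metric with potential \cite{OVpot}. We prove it by identifying $M\rid G$
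with a cyclic quotient of an affine GIT quotient, vertex removed. The model is
the Kempf--Ness theorem \cite{KN} and its K\"ahler versions \cite{AL,HL,Sja}.
These do not apply directly, since $g$ need not be conformal to a K\"ahler
metric on the affine cone.

Ornea asked whether a Vaisman quotient can be obtained from a non-Vaisman
manifold \cite[open problem (5)]{Orn}. The answer depends on the group.

\begin{teC}
In Theorem B suppose that $G$ acts freely on $\mu^{-1}(0)\neq\emptyset$. If $G$
is a torus, $M\rid G$ admits a Vaisman metric if and only if $M$ does. For
$G=\mathrm U(2)$ the reduction can be Vaisman while $M$ admits no Vaisman
metric.
\end{teC}

The metric and the complex settings take two sections each, the first on the
structures and the second on their reduction. In Section~\ref{structures} we
show that automorphisms preserve the Vaisman metric, and in
Section~\ref{vaired} we prove Theorem A. In Section~\ref{linear} we describe
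submanifolds of Hopf manifolds by linear presentations, and in
Section~\ref{linred} we reduce them ({\bf Theorem~\ref{KN}}), obtaining
Theorem B. Section~\ref{converse} gives a criterion for a free reduction to
admit a Vaisman metric ({\bf Theorem~\ref{criterion}}) and proves Theorem C.

\section{Vaisman structures and automorphisms}\label{structures}

Let $(M,J)$ be a connected complex manifold of dimension $n\geq2$. A Hermitian
metric $g$ is LCK if $\omega=g(J\cdot,\cdot)$ satisfies
$d\omega=\theta\wedge\omega$ for a closed form $\theta$, the Lee form. Where
$\theta=df$, the metric $e^{-f}g$ is K\"ahler. The metric $g$ is
\emph{Vaisman} if $\theta$ is parallel and non-zero, and we then always scale
it so that $|\theta|=1$. Quotients and submanifolds may have complex dimension
one. In that case the parallel unit form $\theta$ is part of the data, so that
elliptic curves count as Vaisman.

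On a Vaisman manifold put $B=\theta^\sharp$, $R=JB$ and $\eta=g(R,\cdot)$. By
\cite{Vai}, $B$ and $R$ are commuting holomorphic Killing fields, the foliation
$\Sigma$ they span is transversally K\"ahler with K\"ahler form
$\omega^T=-d\eta$, and
\begin{equation}\label{omega}
\omega=\theta\wedge\eta-d\eta .
\end{equation}
We recall the well-known converse. Throughout, $d^cu=-du\circ J$.

\begin{lm}\label{data}
Let a manifold $N$ carry $1$-forms $\theta,\eta$ and commuting vector fields
$B,R$ with $d\theta=0$, $\theta(B)=\eta(R)=1$ and $\theta(R)=\eta(B)=0$.
Suppose that the foliation spanned by $B,R$ has a transverse K\"ahler structure
$(J^T,g^T)$ with K\"ahler form $-d\eta$. Put $JB=R$, $JR=-B$, and $J=J^T$ on
$\ker\theta\cap\ker\eta$. Then $J$ is integrable and
$g=\theta^2+\eta^2+g^T$ is Vaisman with Lee form $\theta$.
\end{lm}

\begin{proof}
Locally $N$ is open in $\R^2\times U$, with $B=\partial_t$, $R=\partial_s$ and
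$-d\eta=dd^ck$ for a function $k$ on $U$. Adding functions on $U$ to $t$ and
$s$, we get $\theta=dt$ and $\eta=ds-d^ck$. Then
$\theta+i\eta=d(t+k+is)-2\partial k$, so $t+k+is$ and the complex coordinates
of $U$ are complex coordinates for $J$. The metric is a product with factor
$dt^2$, so $\theta$ is parallel. Its fundamental form is \eqref{omega}, which
satisfies $d\omega=\theta\wedge\omega$.
\end{proof}

The next Proposition takes the place of compactness.

\begin{pr}\label{unique}
Two conformal Vaisman metrics $g,g'$ on $(M,J)$ coincide if their Lee forms are
not exact, or if both metrics are complete.
\end{pr}

\begin{proof}
Conformal K\"ahler metrics are homothetic, since $n\geq2$. Hence the
Levi-Civita connections of the local metrics $e^{-f}g$ glue to a connection $D$
which depends only on the conformal class:
\[
D_XY=\nabla_XY-\tfrac12\bigl(\theta(X)Y+\theta(Y)X-g(X,Y)B\bigr).
\]
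From $\nabla B=0$ we get $DB=-\frac12\mathrm{Id}$, and likewise
$DB'=-\frac12\mathrm{Id}$. Thus $P=B-B'$ is $D$-parallel, and $e^{-f}g(P,P)$ is
constant for each local primitive $f$ of $\theta$. If $P\neq0$, it vanishes
nowhere and $\theta=d\log g(P,P)$. So if $\theta$ is not exact we have $B=B'$,
and $g(B,B)=1=g'(B,B)$ gives $g=g'$.

Suppose now that $\theta=df$ and that both metrics are complete. Write
$g_K=e^{-f}g=e^{-f'}g'$ and $r=2e^{-f/2}$, so that $|dr|_{g_K}=1$. The forward
orbit of $B$ from $x$ leaves every compact set and has $g_K$-length $r(x)$.
Along a path from $x$ of smaller $g_K$-length, $r$ is bounded away from zero,
so the path has finite $g$-length and stays in a compact set. Thus $r(x)$ is
the least $g_K$-length of a divergent path from $x$. The same holds for
$2e^{-f'/2}$, whence $f=f'$.
\end{proof}

\begin{de}[\cite{GOP}]
A connected Lie group $G$ of biholomorphic conformal transformations of an LCK
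manifold is \emph{twisted Hamiltonian} if there is a \emph{momentum map}
$\mu\colon M\to\g^*$ with
\begin{equation}\label{moment}
d\mu^a-\mu^a\theta=\iota_{X_a}\omega\qquad(a\in\g),
\end{equation}
where $X_a$ is the fundamental vector field of $a$.
\end{de}

Replacing $g$ by $e^ug$ replaces $\mu$ by $e^u\mu$. If $\theta$ is not exact
then $\mu$ is unique, because a non-zero solution of $dv=v\theta$ vanishes
nowhere and gives $\theta=d\log|v|$. Cartan's formula and \eqref{moment} yield
\begin{equation}\label{lie}
\mathcal L_{X_a}\omega=\theta(X_a)\,\omega .
\end{equation}

Call an action on a Vaisman manifold \emph{admissible} if it preserves
$J,g,\theta$ and $\theta(X_a)=0$ for all $a$. It then preserves $\eta,B,R$, and
the equivariant map defined by $\mu^a=\eta(X_a)$ satisfies
\begin{equation}\label{canonical}
d\mu^a=\iota_{X_a}\omega^T .
\end{equation}
By \eqref{omega} it is a momentum map (compare \cite{GOP,Pil,BGP}). We call it
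the \emph{canonical} one.

\begin{co}\label{admissible}
On a Vaisman manifold which has non-exact Lee form or is complete, every
twisted Hamiltonian action is admissible. In the first case its momentum map is
the canonical one.
\end{co}

\begin{proof}
Apply Proposition~\ref{unique} to $g$ and $k^*g$ for $k\in G$. Then use
\eqref{lie} and the uniqueness of $\mu$.
\end{proof}

\section{Vaisman reduction}\label{vaired}

Consider an admissible action of a connected group $G$, with its canonical
momentum map, and a regular value $\xi$. Let $\g_\xi$ be the coadjoint
stabilizer of $\xi$. The vector fields
\[
Y_a=X_a-\xi(a)R\qquad(a\in\g_\xi)
\]
span a foliation $\mathcal F$ of $Z=\mu^{-1}(\xi)$. The reduction at $\xi$ of
\cite{Sta} is the leaf space $N=Z/\mathcal F$. It is \emph{defined} if $N$ is a
manifold and $p\colon Z\to N$ is a submersion. For $\xi=0$ the leaves are the
$G$-orbits.

We call a coadjoint orbit \emph{K\"ahler} if its symplectic form is the
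K\"ahler form of a $G$-invariant K\"ahler structure. Points are K\"ahler
orbits, and so are all coadjoint orbits of compact groups.

\begin{pr}\label{level}
If the orbit $O$ of $\xi$ is K\"ahler and $N$ is defined, then $N$ has a
Vaisman structure with $p^*\omega_N=\omega|_Z$ and $p^*\theta_N=\theta|_Z$. For
$\xi=0$ this is the reduced Hermitian structure of \cite{GOP}.
\end{pr}

\begin{proof}
By \eqref{canonical}, $\mu$ is constant on the leaves of $\Sigma$, and the
regularity of $\xi$ means that $X_a(x)\notin\Sigma$ for $x\in Z$ and $a\neq0$.
So $\mathcal G=\Sigma\oplus\mathcal F$ is a foliation of $Z$.

We first show that $\mathcal G$ is transversally K\"ahler, by the shifting
trick of \cite{GS}. On a local leaf space $U$ of $\Sigma$ the algebra $\g$ acts
by holomorphic Killing fields, with equivariant momentum map $\mu$. Fix an
invariant K\"ahler structure on $O$ for which $\zeta\mapsto-\zeta$ is a
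momentum map. Then $\mu(x)-\zeta$ is a momentum map on $U\times O$ with $0$ as
a regular value. K\"ahler reduction \cite{HKLR} is a local construction, so it
makes the orbit foliation of the zero level transversally K\"ahler. The map
$x\mapsto(x,\xi)$ from $\mu^{-1}(\xi)\subset U$ to this level is transverse to
the orbits, because $G$ is transitive on $O$. It pulls the orbit foliation back
to that of $\g_\xi$. The transverse structures so obtained agree on overlaps,
and give a transverse K\"ahler structure for $\mathcal G$ with form
$\omega^T|_Z$.

Along $Z$ we have $\theta(Y_a)=\eta(Y_a)=0$, and $\iota_{Y_a}d\eta=-d\mu^a$
vanishes on $TZ$. Moreover $B$ and $R$ commute with $Y_a$. The fibres of $p$
are connected, so $\theta,\eta,B,R$ descend to $N$. The transverse structure
of $\mathcal G$ descends too, since $\mathcal F\subset\mathcal G$. Now apply
Lemma~\ref{data}.

If $\xi=0$, the vectors $X_a,JX_a$ are orthogonal to $\Sigma$ along $Z$. The
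Hermitian structure just constructed is then the one induced from their
orthogonal complement, as in \cite{GOP}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Corollary~\ref{admissible} the action is admissible and $\mu$ is canonical.
So (2) is Proposition~\ref{level}.

For (1) we argue as in the symplectic case \cite{SL}, assuming
$Z=\mu^{-1}(0)\neq\emptyset$. Properness on $Z$ implies that the homomorphism
$G\to\mathrm{Isom}(M,g)$ is proper. The isometry group of a connected
Riemannian manifold acts properly, so $G$ acts properly on $M$.

Let $H$ be a stabilizer, necessarily compact, and let $M_H$ be the set of
points with stabilizer exactly $H$. It is open in the fixed set of $H$, so its
components are totally geodesic complex submanifolds. They are tangent to the
$H$-invariant field $B$, hence they are Vaisman. The group $L=N_G(H)/H$ acts on
$M_H$ freely, properly and admissibly, and the strata of type $H$ are the
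components of $(Z\cap M_H)/L$.

For $x\in M_H$ the form $\mu(x)$ is $H$-invariant. By averaging over $H$, it
vanishes as soon as it vanishes on $\g^H$, which lies in the Lie algebra of
$N_G(H)$. Thus $Z\cap M_H$ is the zero level of the canonical momentum map of
$L$. This level is regular by \eqref{moment}, since $L$ acts freely. By
Proposition~\ref{level} its quotient by the identity component $L^\circ$ is
Vaisman. The discrete group $L/L^\circ$ acts freely and properly on that
quotient and preserves its structure, which therefore descends to the strata.
\end{proof}

\begin{re}
The same proof applies to a complete Vaisman manifold with exact Lee form,
provided that the canonical momentum map is used. We make no claim about
non-zero values which are singular or whose orbit is not K\"ahler.
\end{re}

\begin{ex}\label{exact}
The metric $4|dz|^2/|z|^2$ on $\C^n\setminus0$ is Vaisman with exact Lee form.
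Restrict it to $M=\{0<|z-z_0|<1\}$, where $|z_0|=2$, and let $S^1$ act by
scalar rotations about $z_0$. This action is twisted Hamiltonian. Whichever
momentum map is chosen, a non-empty reduction is $\CP{n-1}$, which has no
Vaisman metric. The same quotient arises from the complete manifold
$\C^n\setminus0$, with rotations about $0$ and a non-canonical momentum map.
\end{ex}

\section{Linear presentations}\label{linear}

A \emph{linear Hopf manifold} is a quotient
$H_A=(V\setminus0)/\langle A\rangle$, where $V$ is a finite-dimensional complex
vector space and $A\in\mathrm{GL}(V)$ is a \emph{contraction}: all its
eigenvalues have modulus less than $1$. It is \emph{diagonal} if $A$ is
diagonalizable. We use the following known facts.
\begin{itemize}
\item Diagonal Hopf manifolds admit Vaisman metrics \cite{KO}, and so do their
compact complex submanifolds of positive dimension \cite{Ver}.
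\item Every compact Vaisman manifold embeds in a diagonal Hopf manifold
(\cite[Theorem 3.6]{OVpot}; see also \cite[Theorem 2.4]{OVsas}).
\end{itemize}

The presentations of \cite{GOPP} depend on the metric, and we need a variant
which does not. This section adapts Ornea and Verbitsky's theory of algebraic
cones \cite{OVlee,OVcones,OVbook}. We include proofs because the precise form
of the statements matters.

\begin{de}
A \emph{linear presentation} of a compact complex manifold $M$ of positive
dimension is a pair $(\cone,A)$. Here $A$ is a contraction of a vector space
$V$, and $\cone\subset V$ is a closed $\langle A\rangle$-invariant set spanning
$V$, such that $\ocone=\cone\setminus0$ is a connected complex submanifold and
$M=\ocone/\langle A\rangle$. It is \emph{saturated} if all biholomorphisms and
holomorphic vector fields of $\ocone$ commuting with $A$ are restrictions of
linear ones.
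\end{de}

\begin{lm}\label{saturate}
Every compact connected complex submanifold of positive dimension of a linear
Hopf manifold has a linear presentation. Every linear presentation can be made
saturated without changing the covering $\ocone\to M$ or the minimal polynomial
of $A$.
\end{lm}

\begin{proof}
The group $\langle A\rangle$ permutes transitively the components of the
preimage of $M$ in $V\setminus0$. A component is not compact, so its stabilizer
is generated by some $A^k$ with $k\geq1$. Take this component, its span, and
$A^k$.

Now let $(\cone,A)$ be a linear presentation and $P$ the minimal polynomial of
$A$. Let $F$ be the kernel of $P(A^*)$ on $\mathcal O(\ocone)$. Each
$\ker(A^*-\lambda)$ is the space of holomorphic sections of a line bundle on
$M$, so $F$ is finite-dimensional. It contains $V^*$. Hence $A$ induces a
contraction of $F^*$ with minimal polynomial $P$, and evaluation
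$\ocone\to F^*\setminus0$ is an equivariant embedding. Maps and vector fields
commuting with $A$ preserve $F$, so they are linear in this embedding.
\end{proof}

\begin{lm}\label{algebraic}
Let $(\cone,A)$ be a linear presentation and $\mathcal A$ the Zariski closure
of $\langle A\rangle$ in $\mathrm{GL}(V)$. Then $\cone$ is an irreducible
$\mathcal A$-invariant affine variety, and $\mathcal A$ contains a subgroup
$\C^*$ acting on $V$ with positive weights.
\end{lm}

\begin{proof}
By the Remmert--Stein theorem $\cone$ is analytic. Let $I$ be its ideal in
$\mathcal O_{V,0}$ and $\mathfrak n$ the maximal ideal. The image of $I$ in
each $\mathcal O_{V,0}/\mathfrak n^k$ is $A$-invariant, hence
$\mathcal A$-invariant. By Krull's theorem $I$ is $\mathcal A$-invariant. Since
$\mathcal A$ commutes with the contraction $A$, it preserves all of $\cone$.

The group $\mathcal A$ contains the semisimple part
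$\mathrm{diag}(\lambda_j)$ of $A$. So it contains every $\mathrm{diag}(t_j)$
which satisfies all the relations $\prod t_j^{m_j}=1$ satisfied by the
$\lambda_j$. The corresponding integral linear equations $\sum m_jw_j=0$ have
the positive solution $w_j=-\log|\lambda_j|$, hence also a positive integral
one. This gives the subgroup $\C^*$.

By Krull's theorem again, $I$ contains the weighted homogeneous components of
its elements. These are polynomials and they define $\cone$. It is irreducible
because $\ocone$ is a connected manifold.
\end{proof}

We fix such a subgroup $\C^*$. Every linear map commuting with $A$ commutes
with it. We also fix a smooth function $\rho>0$ on $V\setminus0$ with
$\rho\circ A=e^{-1}\rho$. The closed form $\theta_0=-d\log\rho$ descends to
$M$, and its integral from $x$ to $A^kx$ is $k$. Every point of $V\setminus0$
is the image under a power of $A$ of a point of the compact set
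$\{1\leq\rho\leq e\}$. It follows that
\begin{equation}\label{growth}
\lim_{x\to0}\rho(x)=0,\qquad |x|\leq b\,(1+\rho(x))^m
\end{equation}
for some positive constants $b,m$.

The description of Lee classes in the next Proposition is due to Tsukada
\cite{Tsu} for Vaisman manifolds, and to Ornea and Verbitsky \cite{OVlee} for
manifolds with potential. We also need the vanishing on vector fields.

\begin{pr}\label{lee}
Let $(\cone,A)$ be a saturated linear presentation of $M$, with $n\geq2$. The
Lee form of any LCK metric on $M$ can be written as
\[
\theta=c\,\theta_0+\alpha+du,\qquad c>0,
\]
where the closed form $\alpha$ vanishes on every holomorphic vector field of
$M$. It is not exact.
\end{pr}

\begin{proof}
The quotient $Y=\ocone/\C^*$ is a projective orbifold of dimension $n-1\geq1$.
The Euler class of $\ocone\to Y$ is a non-zero multiple of a K\"ahler class, so
the Gysin sequence gives $H^1(\ocone,\R)=H^1(Y,\R)$. By Hodge theory on $Y$
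\cite{Bai}, each class in $H^1(\ocone,\R)$ is $[\Re\beta]$ for a unique closed
holomorphic $1$-form $\beta$ pulled back from $Y$.

Apply this to the lift of any closed $1$-form $\theta$ on $M$. By uniqueness
$\beta$ is $A$-invariant, so $\alpha=\Re\beta$ descends to $M$. On $\ocone$ we
have $\theta-\alpha=dv$, and $c=v\circ A-v$ is constant. Then
$u=v+c\log\rho$ descends to $M$ and $\theta=c\theta_0+\alpha+du$. Both $c$ and
$\beta$ are determined by $[\theta]$. Thus $H^1(M,\R)$ is the direct sum of
$\R[\theta_0]$ and a complex vector space. In particular $b_1(M)$ is odd, and
$\theta$ is not exact if $c\neq0$.

Let $X$ be a holomorphic vector field on $M$. The holomorphic function
$\beta(X)$ is constant. The lift of $X$ is linear, and the Zariski closure of
its complex flow is a connected abelian linear algebraic group acting on $Y$.
By Borel's theorem it has a fixed point. Above that point $X$ is tangent to the
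$\C^*$-orbit, so $\beta(X)=0$.

Finally let $\theta$ be a Lee form, and suppose that $c\leq0$. After a
conformal change, $\theta=c\theta_0+\alpha$. Choose a non-zero $f\in V^*$ with
$f\circ A=\lambda f$, and put $s=c/\log|\lambda|\geq0$. Then the continuous
form $\omega'=|f|^s\rho^c\omega$ descends to $M$. Locally $\alpha=d\varphi$
with $\varphi$ pluriharmonic, the form $\omega_K=\rho^ce^{-\varphi}\omega$ is
K\"ahler, and
\[
(\omega')^{n-1}=\Phi\,\omega_K^{n-1},\qquad \Phi=(|f|^se^{\varphi})^{n-1}.
\]
As $\Phi$ is plurisubharmonic, $dd^c\bigl((\omega')^{n-1}\bigr)$ is a
non-negative measure on $M$. It vanishes by Stokes' theorem. Where $f\neq0$ the
function $\log\Phi$ is pluriharmonic, so
$dd^c\Phi=\Phi\,d\log\Phi\wedge d^c\log\Phi$. Therefore
$s\,d\log|f|+\alpha=0$ on the dense set $\{f\neq0\}$. Along $\C^*$-orbits
$\alpha$ vanishes, while $f$ is homogeneous of positive weight. Hence $s=0$,
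and then $c=0$ and $\alpha=0$. So $M$ is K\"ahler, although $b_1(M)$ is odd.
This contradiction shows that $c>0$.
\end{proof}

\begin{pr}\label{semisimple}
Let $(\cone,A)$ be a linear presentation of $M$. Then $M$ admits a Vaisman
metric if and only if $A$ is diagonalizable.
\end{pr}

\begin{proof}
Sufficiency was recalled above. If $\dim M=1$, then $\ocone$ is a single
$\C^*$-orbit spanning $V$. So the weight spaces of $V$ are lines, and $A$,
which preserves them, is diagonalizable.

Let $M$ be Vaisman with $\dim M\geq2$. By Lemma~\ref{saturate} we may assume
that the presentation is saturated. Let $T$ be the closure, in the isometry
group, of the group generated by the flows of $B$ and $R$. It is a torus. Its
Lie algebra $\mathfrak t$ acts on $V$ by commuting endomorphisms, and
$\theta(X)$ is constant for $X\in\mathfrak t$.

If $X$ lies in the lattice $\Lambda=\ker(\exp\colon\mathfrak t\to T)$, then
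$e^X\in\mathrm{GL}(V)$ is a deck transformation $A^k$. Integrating $\theta_0$
along an orbit and using Proposition~\ref{lee} gives $k=\theta(X)/c$. So
$\theta/c$ is integral on $\Lambda$, and $\ker\theta\subset\mathfrak t$ is
spanned by elements with $e^X=1$. These are diagonalizable. Hence so are
$R\in\ker\theta$, $B=-iR$, and all elements of
$\mathfrak t=\ker\theta\oplus\R B$. Taking $X\in\Lambda$ with $\theta(X)\neq0$,
we see that some $A^k$ with $k\neq0$ is diagonalizable. Hence $A$ is.
\end{proof}

\section{Reduction of linear presentations}\label{linred}

In this section $(\cone,A)$ is a saturated linear presentation of $M$, with
$n\geq2$, and $G$ is a compact group which is twisted Hamiltonian for an
arbitrary LCK metric $g$. In the spirit of \cite{HL,Sja}, a germ of function on
$M\rid G=\mu^{-1}(0)/G$ at an orbit $Gx$ is called \emph{holomorphic} if it is
induced by a $G$-invariant holomorphic function defined near $Gx$ in $M$. This
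makes $M\rid G$ a ringed space.

\begin{lm}\label{lift}
The action of $G$ lifts to a linear action on $V$ which preserves $\cone$ and
commutes with $A$. The function $\rho$, and $g$ within its conformal class, can
be chosen $G$-invariant with $\theta=c\theta_0+\alpha$.
\end{lm}

\begin{proof}
Average $g$ over $G$. Then $\theta(X_a)=0$ by \eqref{lie}. By
Proposition~\ref{lee}, $\theta_0$ has zero integral on every loop in a
$G$-orbit. So these loops lift to loops in $\ocone$, and the action lifts. It
commutes with $A$ since $G$ is connected, and it is linear by saturation. Now
average $\rho$. In $\theta=c\theta_0+\alpha+du$ the forms
$\theta,\theta_0,\alpha$ all vanish on the $X_a$, so $u$ is invariant. Replace
$g$ by $e^{-u}g$.
\end{proof}

The lifted action is unique, so it does not depend on $g$. Fix a $G$-invariant
Hermitian product on $V$ and an invariant scalar product on $\g$. The reductive
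group $\GC=G\exp(i\g)\subset\mathrm{GL}(V)$ preserves $\cone$ and commutes with
$A$.

Choose $d$ such that the homogeneous invariant polynomials of degrees
$1,\dots,d$ generate $\C[V]^G$. Let $W$ be the dual of their span and
$q\colon V\to W$ the evaluation map. Then $q(\cone)$ is a closed irreducible
subvariety of $W$, the affine quotient of $\cone$ by $\GC$. Each fibre of
$q\colon\cone\to q(\cone)$ contains exactly one closed $\GC$-orbit.

The map $A$ induces a linear map $A_W$ of $W$ with $q\circ A=A_W\circ q$. Its
eigenvalues are products of eigenvalues of $A$, so it is a contraction. It is
diagonalizable if $A$ is. Thus
\begin{equation}\label{Q}
Q=(q(\cone)\setminus0)/\langle A_W\rangle
\end{equation}
is a compact analytic subset of a linear Hopf manifold, connected or empty, and
independent of $g$.

\begin{te}\label{KN}
The space $Q$ is normal, and $q$ induces an isomorphism of ringed spaces
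$M\rid G\to Q$. If $G$ acts freely on $\mu^{-1}(0)$, then $Q$ is smooth and
this map is biholomorphic for the reduced complex structure of \cite{GOP}.
\end{te}

Choose $g$ and $\rho$ as in Lemma~\ref{lift}. The momentum map is unique, hence
equivariant. On $\ocone$ put $\hat g=\rho^cg$, $\hat\omega=\rho^c\omega$ and
$\hat\mu=\rho^c\mu$. Then \eqref{moment} becomes
\begin{equation}\label{hat}
d\hat\mu^a=\iota_{X_a}\hat\omega+\hat\mu^a\alpha .
\end{equation}
The metric $\hat g$ need not be K\"ahler. However, by Proposition~\ref{lee} the
last term of \eqref{hat} vanishes along the orbits of $\GC$ and of $\C^*$.
Also, $\mu$ is bounded and $c>0$, so \eqref{growth} gives
\begin{equation}\label{vertex}
\lim_{x\to0}\hat\mu(x)=0 .
\end{equation}
For $x\in\ocone$ and $a\in\g$ put $x(t)=\exp(ita)x$ and
$h_{x,a}(t)=\hat\mu^a(x(t))$. The velocity of $x(t)$ is $JX_a$, so
\begin{equation}\label{monotone}
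h_{x,a}'(t)=|X_a(x(t))|^2_{\hat g}\geq0 .
\end{equation}
The limit of $h_{x,a}$ at $+\infty$ is the analogue of the maximal weight of
\cite{Mun}. The main point is that it does not depend on the metric.

\begin{lm}\label{weight}
Let $x\in\ocone$ and $a\in\g$.
\begin{enumerate}
\item If $X_a(x)=0$, then $\hat\mu^a(x)=0$.
\item As $t\to+\infty$, the function $h_{x,a}(t)$ tends to $0$ if $x(t)$
converges in $V$, and to $+\infty$ otherwise.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The field $X_a$ vanishes on the whole orbit $\C^*x$. By \eqref{hat},
$\hat\mu^a$ is constant on it. The orbit has $0$ in its closure, so the
constant is zero by \eqref{vertex}.

(2) If $x(t)\to0$, use \eqref{vertex}. If $x(t)\to y\neq0$, then $X_a(y)=0$ and
we use (1). Suppose that $x(t)$ does not converge. Since $ia$ is a Hermitian
endomorphism, $|x(t)|$ grows exponentially. By \eqref{growth}, $\rho(x(t))$
grows at least exponentially. The function $r=\rho^{c/2}$ satisfies
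$|dr|_{\hat g}=\frac c2|\theta_0|_g\leq b'$ for some constant $b'$, because $M$
is compact. By \eqref{monotone} and the Cauchy--Schwarz inequality,
\[
r(x(t))-r(x)\leq b'\int_0^t|X_a(x(\tau))|_{\hat g}\,d\tau
\leq b'\sqrt{t\,\bigl(h_{x,a}(t)-h_{x,a}(0)\bigr)} .
\]
The left side grows at least exponentially, so $h_{x,a}(t)\to+\infty$.
\end{proof}

We need two classical results.
\begin{itemize}
\item The Hilbert--Mumford criterion \cite{Bir,KN}: if $\GC x$ is not closed,
then for some $a\in\g$ the curve $\exp(ita)x$ converges, as $t\to+\infty$, to a
point outside $\GC x$.
\item Mostow's decomposition \cite{Mos}: if $H\subset G$ is a closed subgroup
and $\mathfrak m$ is the orthogonal complement of its Lie algebra, then
$\GC=G\exp(i\mathfrak m)H^{\C}$.
\end{itemize}

\begin{pr}\label{orbits}
A $\GC$-orbit in $\ocone$ meets $\hat Z=\hat\mu^{-1}(0)$ if and only if it is
closed in $V$. It then meets $\hat Z$ in a single $G$-orbit. The stabilizer in
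$\GC$ of a point $x\in\hat Z$ is $(G_x)^{\C}$.
\end{pr}

\begin{proof}
Let $x\in\hat Z$. If $\exp(ita)x$ converges, then $h_{x,a}$ is non-decreasing,
vanishes at $0$, and tends to $0$ by Lemma~\ref{weight}. So $X_a(x)=0$ and the
curve is constant. By the Hilbert--Mumford criterion $\GC x$ is closed.

Suppose that also $k\exp(ia)x\in\hat Z$, with $k\in G$ and $a\in\g$. Then
$h_{x,a}(0)=h_{x,a}(1)=0$, so again $X_a(x)=0$, and $k\exp(ia)x=kx$. This
proves the last two assertions.

Conversely let $\Omega\subset\ocone$ be an orbit which is closed in $V$. Choose
$x\in\Omega$ of least Hermitian norm and let $\mathfrak m=\g_x^\perp$. For a
unit vector $a\in\mathfrak m$, the function $|\exp(ita)x|^2$ is strictly convex
with its minimum at $t=0$. Hence $\exp(ita)x$ diverges and $h_{x,a}(t)$
increases to $+\infty$. The divergence is uniform in $a$, by monotonicity and
the compactness of the unit sphere. Now $\Omega=G\exp(i\mathfrak m)x$ by
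Mostow's decomposition, and
\[
|\hat\mu(k\exp(ita)x)|\geq h_{x,a}(t)\qquad(k\in G).
\]
So $|\hat\mu|^2$ is proper on $\Omega$ and attains its minimum at some point
$y$. Let $a\in\g$ be dual to $\hat\mu(y)$. Then
\[
0=\frac{d}{dt}\Big|_{t=0}|\hat\mu(\exp(ita)y)|^2=2h_{y,a}'(0)
=2|X_a(y)|^2_{\hat g}.
\]
By Lemma~\ref{weight}(1), $|\hat\mu(y)|^2=\hat\mu^a(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KN}]
The closed orbit in $q^{-1}(0)$ is $\{0\}$. So by Proposition~\ref{orbits}, $q$
induces a bijection $\hat Z/G\to q(\cone)\setminus0$. It intertwines $A$ and
$A_W$, and gives a continuous bijection $M\rid G\to Q$. This is a
homeomorphism, as $M\rid G$ is compact and $Q$ is Hausdorff.

Let $x\in\hat Z$ and $H=G_x$. Since $\rho$ is $G$-invariant, a neighbourhood of
$Gx$ in $\ocone$ maps isomorphically to its image in $M$, and we can work in
$\ocone$. The orbit $\GC x$ is closed, has stabilizer $H^\C$ and lies in the
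smooth locus. Luna's slice theorem \cite{Lun73} gives a smooth $H^\C$-invariant
transversal $S$ to the orbit at $x$. It also identifies the germ at $x$ of
$q\colon S\to q(\cone)$, equivariantly, with the germ at $0$ of the quotient
map of the representation $T_xS$ of $H^\C$. In particular $Q$ is normal.

Holomorphic germs on $Q$ pull back to invariant holomorphic functions near
$Gx$. Conversely let $f$ be such a function. An invariant holomorphic germ at
the origin of a representation of a reductive group is a holomorphic function
of the basic invariant polynomials \cite{Lun76}. So $f=F\circ q$ on $S$ near
$x$, for a holomorphic germ $F$. Both sides are annihilated by the fields $X_a$
and $JX_a$, so they agree on a neighbourhood of $x$, and hence of $Gx$. Thus
the two structure sheaves coincide.

If the action is free then $H$ is trivial. So $Q$ is smooth, and $dq_x$ is
surjective with kernel spanned by the $X_a(x),JX_a(x)$. It is therefore a
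complex linear isomorphism on the orthogonal complement of this kernel, which
is the space defining the reduced complex structure.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{saturate}, $M$ has a saturated linear presentation, which we
choose independently of $g$. Theorem~\ref{KN} and \eqref{Q} give (1). If $M$
admits a Vaisman metric, $A$ is diagonalizable by Proposition~\ref{semisimple}.
Then so is $A_W$, which gives the embedding in (2). A non-empty $Q$ has
positive dimension, because the irreducible variety $q(\cone)$ is then not a
point. So if $Q$ is smooth it admits a Vaisman metric.
\end{proof}

\begin{re}
In Theorem B the reduced metric itself need not be conformal to a Vaisman one,
as the trivial group shows. Nor can compactness be dropped. For $k\geq2$, the
open subset $\{w\neq0,\ z\neq0\}$ of the Hopf manifold
$((\C\times\C^k)\setminus0)/\langle\frac12\rangle$ is Vaisman. The coordinates
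$(w,z/w)$ identify it with $E\times(\C^k\setminus0)$, where $E$ is an elliptic
curve. Reducing the product K\"ahler metric by the circle which rotates $z$
gives $E\times\CP{k-1}$. This manifold has even $b_1$, hence no Vaisman metric.
\end{re}

\section{Vaisman quotients of non-Vaisman manifolds}\label{converse}

We keep the setting of Section~\ref{linred}. Let $\nu$ be the nilpotent
logarithm of the unipotent part of $A$. It lies in the Lie algebra of
$\mathcal A$. So it commutes with $\GC$ and defines a holomorphic vector field
on $M$. By Proposition~\ref{semisimple}, $M$ admits a Vaisman metric exactly
when $\nu=0$.

\begin{te}\label{criterion}
Suppose that $G$ acts freely on $\mu^{-1}(0)\neq\emptyset$. Then $M\rid G$
admits a Vaisman metric if and only if $\nu$ is tangent to the $\GC$-orbits at
all points of $\mu^{-1}(0)$. If $G$ is a torus, this happens if and only if
$\nu=0$.
\end{te}

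\begin{proof}
By Theorem~\ref{KN}, $q(\cone)$ and the restriction of $A_W$ to its span form a
linear presentation of $M\rid G$. The unipotent part of $A_W$ is induced by
$e^\nu$. By Proposition~\ref{semisimple}, $M\rid G$ admits a Vaisman metric if
and only if $dq(\nu)=0$ on $\cone$. The polynomial map $dq(\nu)$ is
$\GC$-invariant and vanishes at the origin. By Proposition~\ref{orbits}, it
vanishes on $\cone$ if and only if it vanishes on $\hat Z$. At points of
$\hat Z$ the kernel of $dq$ on $T\ocone$ is the tangent space of the
$\GC$-orbit. This proves the criterion.

Let $G$ be a torus and suppose that the criterion holds. For $x\in\hat Z$ we
have $\nu x=\sigma x$ for some $\sigma\in\g^\C$. The endomorphism $\sigma$ is
diagonalizable and commutes with $\nu$. Hence $\sigma^kx=\nu^kx=0$ for large
$k$, which forces $\nu x=\sigma x=0$. So $\nu$ vanishes on $\GC\hat Z$. This
set is open in $\ocone$, since the fields $JX_a$ span the normal bundle of
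$\hat Z$. As $\ocone$ is connected and spans $V$, we get $\nu=0$.
\end{proof}

\begin{ex}\label{u2}
Let $V=\mathrm{Mat}_2(\C)\oplus\C^k$ with $k\geq2$, and put
\[
A(P,w)=\bigl(\tfrac12PU,\tfrac12w\bigr),\qquad
U=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
By Proposition~\ref{semisimple}, $M=H_A$ admits no Vaisman metric. All
eigenvalues of $A$ are equal, so Hartogs' theorem and Taylor expansion show
that $(V,A)$ is saturated. Let $G=\mathrm U(2)$ act by
\[
\gamma\cdot(P,w)=(\gamma P,(\det\gamma)^{-1}w).
\]
This action commutes with the flow $A^t(P,w)=2^{-t}(PU^t,w)$ and with the
circle rotating $w$.

By \cite{OVpot} there is a positive strictly plurisubharmonic function $\psi$
on $V\setminus0$ with $\psi\circ A=\kappa\psi$ for a constant $\kappa\neq1$.
Replace $\psi$ by $\int_0^1\kappa^{-t}\psi\circ A^t\,dt$ and average it over
$G$ and the circle. Then $\psi$ is invariant under both groups and
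$\psi\circ A^t=\kappa^t\psi$. For the LCK form $dd^c\psi/\psi$ the group $G$ is
twisted Hamiltonian, with $\mu^a=-d^c\psi(X_a)/\psi$.

The invariant polynomials are generated by the components of $(\det P)\,w$. By
Theorem~\ref{KN}, $\det P\neq0$ on the zero level. So $G$ acts freely there,
and
\[
M\rid G=(\C^k\setminus0)/\langle\tfrac18\rangle .
\]
The flow $A^t$ and the circle together induce the scalar action of $\C^*$ on
$\C^k\setminus0$. It acts by homotheties of the reduced K\"ahler metric, not
all of them isometries. A compact LCK manifold with such a holomorphic
conformal complex flow is conformal to a Vaisman manifold \cite{KO}. Thus the
reduced LCK structure itself is Vaisman.
\end{ex}

Theorem~\ref{criterion} and Example~\ref{u2} together give Theorem C.

\end{document}
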